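\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Par}[1]{U_{\parallel}^{#1}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Social Choice without a Quasi-linear Subdomain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With three or more alternatives, truthful social choice is dictatorial when money is absent, while quasi-linear utilities admit the weighted VCG mechanisms. Ma, Meir and Parkes showed that dictatorship returns when non-parallel types are added to an unrestricted parallel domain, such as the quasi-linear one. We remove the assumption that such a subdomain is present. We ask only that domains be \emph{full}: for some utility functions of value and payment, not assumed separable, every vector of values occurs. Our main result concerns deterministic, strategy-proof, onto and individually rational mechanisms without subsidies. On full domains these are all dictatorships if and only if at least $n-1$ of the $n$ agents have two types with the same willingness to pay but different demands. Every non-dictatorial mechanism is VCG after a change of money scale, and the agents it weighs have only parallel types in that scale. This identifies all maximal full domains. We also prove a dictatorship theorem without individual rationality and no subsidy, for domains that allow crossing families of utility curves at two alternatives.
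\end{abstract}

\section{Introduction}

This paper is about choosing one of finitely many alternatives for agents who can be charged money, but whose utility need not be separable from what they pay. Two classical results frame the problem when there are at least three alternatives. Without money, strategy-proofness and ontoness force a dictatorship~\cite{gibbard,satterthwaite}. With quasi-linear utilities, the Vickrey-Clarke-Groves (VCG) mechanisms~\cite{vickrey,clarke,groves} implement affine maximizers of values, and Roberts~\cite{roberts} showed that no other onto rule can be implemented on the unrestricted domain.

Ma, Meir and Parkes~\cite{mmp} located the boundary between these results for domains that extend the quasi-linear one. They introduced \emph{parallel} types, which choose as quasi-linear types do at all prices an individually rational mechanism without subsidies can offer. Their main theorem assumes that
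\begin{enumerate}[(C1)]
\item each agent's domain contains parallel types with every possible willingness to pay, and
\item the domains of at least $n-1$ agents contain a non-parallel type.
\end{enumerate}
It concludes that every deterministic, strategy-proof, onto and individually rational mechanism without subsidies is a fixed price dictatorship.

Condition (C1) provides a subdomain on which Roberts' theorem holds. It fails when income effects are present throughout the domain. For instance, let an agent who values an alternative at $v$ and pays $z$ have utility $v-\theta(v)z$, where $\theta$ is positive, strictly decreasing and publicly known. This domain violates (C1) however close $\theta$ is to a constant. It is then natural to ask whether some form of utility unrelated to quasi-linearity supports useful mechanisms.

We answer this question for \emph{full} domains. These contain the types $(F_a(v_a,\cdot))_a$ for all value vectors $v$, where $F_a$ is continuous, monotone and unbounded but otherwise arbitrary. Fullness is implied by (C1), and it holds in the example above. Call two types \emph{twins} if they have the same willingness to pay but choose differently at some prices. The main result is that, on full domains, dictatorship is unavoidable exactly when at least $n-1$ agents have twins. We also describe every non-dictatorial mechanism. The agents it weighs must have types that become parallel once their payments are measured on a suitable scale, and the mechanism is VCG in those units. Additive separability is thus a consequence of the incentive constraints.

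The key observation is that part of Roberts' theorem needs no additivity. Incentive compatibility alone makes the mechanism maximize continuous scores, one for each alternative. Individual rationality and no subsidy then force each agent to influence these scores everywhere or nowhere. If two agents have influence, neither can have twins, and the absence of twins makes the effects of payments on utility generate an ordered group. H\"older's theorem turns that group into addition. The proofs do not invoke Roberts' theorem.

Section~\ref{sec:prelim} defines full domains and twins. Section~\ref{sec:vcg} presents the rescaled VCG mechanisms, and Section~\ref{sec:roberts} shows that they and the dictatorships are the only mechanisms, up to tie-breaking. Section~\ref{sec:imp} gives the main theorem and discusses its tightness. In Section~\ref{sec:relax} we drop individual rationality and no subsidy, and strengthen the second impossibility theorem of~\cite{mmp}. The longer proofs are in Appendix~\ref{app}.

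\subsection{Related Work}

The closest work is~\cite{mmp}. From it we take the model, willingness to pay, standard prices, and the plan of analyzing a subdomain before extending to all types. Nehama~\cite{nehama} extends Roberts' theorem to preferences that have a quasi-linear representation above a threshold, and points out that VCG works with agent-specific scales of payment. Both papers assume a quasi-linear representation on a rich subdomain, whereas we derive one. Bergstrom and Cornes~\cite{bc} extended the Groves-Clarke mechanism to utilities in which the marginal utility of money depends on the public decision. The possibility of rescaling money is therefore not new. Our contribution is its necessity.

For quasi-linear utilities, Lavi, Mu'alem and Nisan~\cite{lmn} simplified Roberts' proof, and Carbajal, McLennan and Tourky~\cite{cmt} extended it to certain restricted domains. Mishra and Sen~\cite{ms} proved it by constructing a social ordering on vectors of values. Our construction of scores follows their idea, but the translation invariance that they obtain from quasi-linearity is not available here. Obtaining additive representations from H\"older's theorem~\cite{holder} is a standard method of measurement theory~\cite{klst}.

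Without quasi-linearity, Kazumura, Mishra and Serizawa~\cite{kms} characterize incentive compatibility by a monotonicity property and prove revenue uniqueness. They do not classify the domains that admit non-dictatorial social choice.

\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n\ge2$ agents and a set $A$ of $m\ge3$ alternatives. A \emph{type} $u=(u_a)_{a\in A}$ consists of one utility \emph{curve} for each alternative: $u_a(z)$ is the utility of $a$ at payment $z\in\R$. The \emph{value} of $a$ is $v_a=u_a(0)$. As in~\cite{mmp}, all types satisfy
\begin{enumerate}[(S1)]
\item each $u_a$ is continuous and strictly decreasing;
\item $\lim_{z\to\infty}u_a(z)<\min_b v_b$ for each $a$.
\end{enumerate}
The \emph{willingness to pay} is the vector $p=p(u)$ defined by $u_a(p_a)=\min_b v_b$. It is non-negative and has a zero entry. A set of types has \emph{unrestricted willingness to pay} if every such vector occurs.

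Agent $i$ has a set $U_i$ of possible types. A mechanism on $\calU=\prod_i U_i$ selects an alternative $x(u)$ and charges payments at each profile $u$. We consider the following properties.
\begin{enumerate}[(P1)]
\item Dominant-strategy incentive compatibility: no misreport ever benefits an agent.
\item Determinism.
\item Ontoness: each alternative is selected at some profile.
\item Individual rationality (IR): a truthful agent $i$ gets utility at least $\min_a v_{i,a}$.
\item No subsidy: all payments are non-negative.
\end{enumerate}

A \emph{price vector} $t\in(\R\cup\{\infty\})^A$ has at least one finite entry. It is \emph{finite} if all entries are finite, and \emph{standard} if $\min_a t_a=0$. The \emph{demand} $D(u,t)$ is the set of finitely priced alternatives that maximize $u_a(t_a)$. Under (P1) and (P2), all reports of agent $i$ that lead to $a$ against $u_{-i}$ carry the same payment $t_{i,a}(u_{-i})$. We set this price to $\infty$ if there is no such report. Then
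\begin{equation}\label{eq:tax}
x(u)\in D\bigl(u_i,t_i(u_{-i})\bigr)\qquad\text{for all $i$ and $u$.}
\end{equation}
Conversely, charging according to any prices that satisfy \eqref{eq:tax} gives (P1).

\begin{definition}[Fixed Price Dictatorship]
A mechanism is a fixed price dictatorship if there are an agent $d$ and a finite price vector $z$ such that, at every profile, $x(u)\in D(u_d,z)$ and $d$ pays $z_{x(u)}$.
\end{definition}

\begin{definition}[Twins]
Two types are \emph{equivalent} if their demands agree at every standard price vector. They are \emph{twins} if they have the same willingness to pay and are not equivalent.
\end{definition}

A type is \emph{parallel}~\cite{mmp} if $u_a(z+p_a-p_b)=u_b(z)$ whenever $v_a\ge v_b$ and $0\le z\le p_b$. We record two elementary lemmas. The first is proved in Appendix~\ref{app:demand}, and the second is essentially~\cite[Lemma~1]{mmp}.

\begin{lemma}\label{lem:demand}
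Let $u$ and $u'$ be types.
\begin{enumerate}[(i)]
\item $p(u)$ is the only standard $t$ with $D(u,t)=A$. Hence equivalent types have the same willingness to pay.
\item If $D(u,t)\cap D(u',t)\ne\emptyset$ for all finite standard $t$, then $u$ and $u'$ are equivalent.
\item $u$ is parallel if and only if $D(u,t)=\argmax_a\{p_a-t_a\}$ for all standard $t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:standard}
If each $U_i$ contains a type whose values are all equal, then a mechanism with (P1) and (P2) satisfies (P4) and (P5) if and only if all vectors $t_i(u_{-i})$ are standard.
\end{lemma}

\begin{proof}
(P5) says that prices are non-negative. Given this, (P4) for a type with equal values requires a zero price. Conversely, a zero price for $a$ guarantees utility at least $v_{i,a}$.
\end{proof}

\subsection{Full Domains}

A \emph{ladder} is a continuous function $F:\R^2\to\R$ such that $F(r,0)=r$, each $F(\cdot,z)$ is an increasing bijection of $\R$, and each $F(r,\cdot)$ decreases strictly to $-\infty$. Its curves $F(r,\cdot)$ are indexed by their values $r$ and lie one above another. The quasi-linear ladder is $F(r,z)=r-z$.

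For each alternative $a$, take a nonempty collection of ladders, and let $Y_{i,a}$ be the set of their curves. A curve that lies on several ladders is counted once for each. We call $Y_i=\prod_a Y_{i,a}$ a \emph{ladder domain}, and its members \emph{ladder types}.

\begin{definition}[Full Domain]
$U_i$ is full if there are ladders $(F_{i,a})_{a\in A}$ such that, for every $v\in\R^A$, the type $(F_{i,a}(v_a,\cdot))_a$ is equivalent to a member of $U_i$.
\end{definition}

Only payments $z\ge0$ matter here, and we extend a function given for $z\ge0$ by $F(r,z)=r-z$ for $z<0$. By Lemma~\ref{lem:demand}(iii), a domain satisfying (C1) is full, with quasi-linear ladders. A full domain has unrestricted willingness to pay: given $p$, solve $F_{i,a}(v_a,p_a)=0$ for each $v_a$ and apply Lemma~\ref{lem:demand}(i). In particular, Lemma~\ref{lem:standard} applies to full domains.

\begin{definition}[Rescaled Parallel Domain]
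A \emph{money scale} is a family $g=(g_a)_{a\in A}$ of increasing homeomorphisms of $[0,\infty)$, with $g_a(\infty)=\infty$. The domain $\Par{g}$ consists of all types with
\[
D(u,t)=\argmax_{a}\{g_a(p_a)-g_a(t_a)\}\qquad\text{for all standard $t$.}
\]
\end{definition}

The identity scale gives the largest parallel domain of~\cite{mmp}. Every $\Par g$ is full, since it contains the types $v_a-g_a(z)$, and it clearly has no twins. The converse is proved in Appendix~\ref{app:twins}.

\begin{lemma}\label{lem:twins}
Let $U$ be full with ladders $(F_a)_a$, and suppose $U$ has no twins. Then there are an increasing homeomorphism $h$ of $\R$ and a money scale $g$ such that $U\subseteq\Par g$ and
\begin{equation}\label{eq:add}
h(F_a(r,z))=h(r)-g_a(z)\qquad\text{for all }a\in A,\ r\in\R,\ z\ge0.
\end{equation}
\end{lemma}

\section{The Rescaled VCG Mechanism}\label{sec:vcg}

We begin with the positive result, which is the mechanism of~\cite{mmp} run in different units. Agent weights are absorbed into the money scales.

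\begin{definition}[Rescaled VCG]
Fix a nonempty set $K\subseteq N$, money scales $(g_i)_{i\in K}$ and constants $(C_a)_{a\in A}$. Put
\[
S_a(u)=C_a+\sum_{j\in K}g_{j,a}(p_{j,a}),\qquad S_{-i,a}=S_a(u)-g_{i,a}(p_{i,a}).
\]
The mechanism selects the first maximizer of $S_a(u)$ in a fixed order of $A$. Agents outside $K$ pay nothing, and agent $i\in K$ is charged according to the prices
\begin{equation}\label{eq:clarke}
t_{i,a}(u_{-i})=g_{i,a}^{-1}\Bigl(\max_b S_{-i,b}-S_{-i,a}\Bigr).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:vcg}
If all domains are full, $|K|\ge2$, and $U_i\subseteq\Par{g_i}$ for $i\in K$, then the rescaled VCG mechanism satisfies (P1)--(P5) and is not a fixed price dictatorship.
\end{theorem}

\begin{proof}
Agents outside $K$ affect neither the outcome nor their payments. For $i\in K$, the prices \eqref{eq:clarke} are standard, and $g_{i,a}(p_{i,a})-g_{i,a}(t_{i,a})$ differs from $S_a(u)$ by a term independent of $a$. So \eqref{eq:tax} holds, and (P1), (P4) and (P5) follow. Any agent in $K$ can force any alternative by reporting a large willingness to pay for it and zero for the rest. This gives (P3).

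Suppose $d$ were a dictator with prices $z$. Then $z$ is standard by (P3) and Lemma~\ref{lem:standard}. An agent in $K\setminus\{d\}$ can force each alternative, so every type of $d$ demands all of $A$ at $z$. By Lemma~\ref{lem:demand}(i), all her types have willingness to pay $z$, contradicting fullness.
\end{proof}

\section{Roberts' Theorem on Full Domains}\label{sec:roberts}

The next theorem is the converse. Its hypothesis does not mention additivity or parallel types.

\begin{theorem}[Characterization]\label{thm:char}
Let every $U_i$ be full, and let a mechanism satisfy (P1)--(P5). Either it is a fixed price dictatorship, or there are a set $K$ of at least two agents, money scales $(g_i)_{i\in K}$ and constants $(C_a)_a$ such that
\begin{enumerate}[(i)]
\item $U_i\subseteq\Par{g_i}$ for every $i\in K$;
\item $x(u)\in\argmax_a S_a(u)$ for every $u\in\calU$;
\item agents in $K$ face the prices \eqref{eq:clarke}, and the others pay nothing when the maximizer is unique.
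\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:char}, rests on three lemmas that we also use in Section~\ref{sec:relax}. For these, fix a mechanism with (P1)--(P3) and ladder domains $Y_i$, and assume one of the following.
\begin{itemize}
\item Each $Y_i$ is contained in $U_i$.
\item All prices are standard, and each type in $Y_i$ is equivalent to a member of $U_i$. We then let each ladder type stand for one fixed equivalent member.
\end{itemize}
In both cases \eqref{eq:tax} holds for ladder types.

We often use the following \emph{replacement} argument. If the outcome is $a$, then $a$ has a finite price for every agent. So any agent can switch to a ladder type that demands only $a$. She may prescribe its curve for $a$ and take the other curves low enough, or prescribe the others and take the curve for $a$ high enough, in either case on prescribed ladders. By \eqref{eq:tax} the outcome remains $a$. This can be done for one agent after another, using the prices she faces at her turn.

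A \emph{column} for $a$ is an element of $Y^a=\prod_i Y_{i,a}$. A profile $y$ of ladder types consists of columns $y^a$, one for each alternative. We write $\alpha\le\alpha'$ (or $\alpha\ll\alpha'$) if each agent uses the same ladder in both columns and her value is weakly (or strictly) lower in $\alpha$. The column $\alpha+\lambda$ has the same ladders as $\alpha$, with all values raised by $\lambda$. Continuity always refers to the values, with the ladders held fixed.

\begin{lemma}[Scores]\label{lem:scores}
There are continuous, nondecreasing functions $W_a:Y^a\to\R$ such that $W_a(\alpha)<W_a(\alpha')$ when $\alpha\ll\alpha'$, $W_a(\alpha+\lambda)\to\pm\infty$ as $\lambda\to\pm\infty$, and
\[
x(y)\in\argmax_a W_a(y^a)\qquad\text{for all ladder profiles $y$.}
\]
\end{lemma}

An \emph{$a$-line} of agent $i$ is a function $\ell_a:Y_{i,a}\to\R$ obtained from $W_a$ by fixing the other agents' curves. Each $y_{-i}$ determines one line for each alternative, and every choice of one line for each alternative arises in this way.

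\begin{lemma}[Bands]\label{lem:bands}
Fix an agent $i$.
\begin{enumerate}[(i)]
\item The range of a nonconstant line is an open interval, called a \emph{band} of $i$. Any line of $i$, for any alternative, that takes a value in a band has that band as its range.
\item If the $m$ lines determined by $y_{-i}$ have the same band, then $t=t_i(y_{-i})$ is finite, and there is a strictly increasing $\Psi$ with
\begin{equation}\label{eq:psi}
\ell_a(\varphi)=\Psi(\varphi(t_a))\qquad\text{for all }a\in A,\ \varphi\in Y_{i,a}.
\end{equation}
In particular, $D(y_i,t)=\argmax_aW_a(y^a)$ for all $y_i\in Y_i$.
\end{enumerate}
\end{lemma}

These lemmas are proved in Appendices~\ref{app:scores} and~\ref{app:bands}. They leave open the possibility that an agent matters at some score levels only. Call an agent \emph{regular} if any two of her nonconstant lines for the same alternative that agree at one curve are identical.

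\begin{lemma}\label{lem:active}
If all agents are regular, there is a nonempty set $K\subseteq N$ such that every line of an agent in $K$ has range $\R$, and the scores do not depend on the agents outside $K$.
\end{lemma}

\begin{proof}
Suppose a band $I$ of agent $j$ has a finite endpoint $w$. Distinct bands of $j$ are disjoint open intervals, so $w$ lies in none of them. Hence every line of $j$ that takes the value $w$ is constant.

Choose $a$ and $\alpha$ with $W_a(\alpha)=w$. Some agent $i$ has a band $J$ containing $w$. Otherwise all lines taking the value $w$ would be constant, and changing one agent's curve at a time would give $W_a\equiv w$. Necessarily $i\ne j$.

Keep the other agents' curves as in $\alpha$, and write $W_a(\varphi,\psi)$ for the score when $i$ has curve $\varphi$ and $j$ has curve $\psi$. We have $W_a(\alpha_i,\psi)=w$ for all $\psi$. The lines $W_a(\cdot,\psi)$ therefore all have band $J$ and agree at $\alpha_i$, so they are identical. Since $J$ meets $I$, there is $\varphi$ with $W_a(\varphi,\alpha_j)\in I$. The line $W_a(\varphi,\cdot)$ of $j$ is constant but takes a value in $I$, contradicting Lemma~\ref{lem:bands}(i).

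Thus the only possible band is $\R$. Let $K$ be the set of agents who have a band. It is nonempty because the scores are not constant.
\end{proof}

Standard prices make all agents regular. If $|K|=1$, we obtain a dictatorship. If $|K|\ge2$, each agent in $K$ faces every finite standard price vector as another member of $K$ varies her report. This rules out twins, and Lemma~\ref{lem:twins} then gives coordinates in which the scores are affine. For quasi-linear ladders, \eqref{eq:add} forces $g_{i,a}(z)=k_iz$, and we recover the weighted form of~\cite[Theorem~2]{mmp}.

\section{Impossibility Results}\label{sec:imp}

We can now give the exact condition for dictatorship.

\begin{theorem}[Main Theorem]\label{thm:main}
With at least three alternatives and full domains $U_1,\dots,U_n$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every mechanism satisfying (P1)--(P5) is a fixed price dictatorship.
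\item At least $n-1$ of the domains contain twins.
\item At most one of the domains is contained in a rescaled parallel domain.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:twins} and the remark before it show that (b) and (c) are equivalent. Theorem~\ref{thm:char} shows that (c) implies (a). If (c) fails, Theorem~\ref{thm:vcg} shows that (a) fails.
\end{proof}

This contains the main theorem of Ma, Meir and Parkes~\cite[Theorem~3]{mmp}. Condition (C1) gives fullness. By Lemma~\ref{lem:demand}(iii), a non-parallel type is a twin of any parallel type with the same willingness to pay, so (C1) and (C2) give (b).

\begin{corollary}
Suppose all agents have the same domain. The maximal full domains on which some mechanism with (P1)--(P5) is not a fixed price dictatorship are exactly the domains $\Par g$.
\end{corollary}

\begin{proof}
Each $\Par g$ admits such a mechanism, and every full domain that admits one lies in some $\Par g$. A type outside $\Par g$ is a twin of the members of $\Par g$ with its willingness to pay, so no type can be added.
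\end{proof}

\paragraph{On Publicly Known Utility Functions.}
Suppose the designer knows the ladders, so that only values are private. By Lemma~\ref{lem:twins} and Theorem~\ref{thm:main}, dictatorship can be avoided if and only if the ladders of two agents have the separable form \eqref{eq:add}.

Take $u_a(z)=v_a-\theta(v_a)z$, with $v\in\R^A$ arbitrary and $\theta$ continuous, positive and strictly decreasing. This domain is full. A type with three distinct values is not parallel, because its curves have different slopes, so (C1) fails. If \eqref{eq:add} held, the maps $r\mapsto r-\theta(r)z$ for $z\ge0$ would commute. That says that
\[
\frac{\theta(r-\theta(r)z)-\theta(r)}{z}
\]
does not depend on $z>0$. Then $\theta$ is affine on every half-line $(-\infty,r]$, hence on $\R$, which is impossible. So only fixed price dictatorships satisfy (P1)--(P5) when the agents have this domain.

\paragraph{On the Tightness of the Assumptions.}
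Neither (P4) nor (P5) can be omitted, by the examples in~\cite[Appendix~A.4]{mmp}. One might hope to weaken fullness to unrestricted willingness to pay. The following example shows that Theorem~\ref{thm:char} would then be false.

For $\sigma,z\ge0$, let $\sigma\oplus z=\sigma+z+\sigma^2z^2$. For each finite standard vector $s$, define a type by $u_a(z)=-(s_a\oplus z)$ for $z\ge0$, and $u_a(z)=-(s_a+z)$ for $z<0$. Any willingness to pay $p$ is obtained by solving $s_a\oplus p_a=\max_b p_b$. Let two agents have this domain. Select an alternative $a$ minimizing $s_{1,a}\oplus s_{2,a}$, charge agent~1 the amount $s_{2,a}$, and charge agent~2 the amount $s_{1,a}$. Each agent faces standard prices, and her utility equals the objective being maximized. Each can also force any alternative. As in Theorem~\ref{thm:vcg}, the mechanism satisfies (P1)--(P5) and is not a fixed price dictatorship.

Suppose this domain were contained in $\Par g$. Given $\sigma,z\ge0$, take $s_a=0$, $s_b=\sigma$, and all other entries larger than $\sigma\oplus z$. With all other prices zero, this type demands both $a$ and $b$ at $(t_a,t_b)=(\sigma,0)$ and at $(t_a,t_b)=(\sigma\oplus z,z)$. Hence $g_a(\sigma\oplus z)=g_a(\sigma)+g_b(z)$. Taking $\sigma=0$ gives $g_a=g_b$, so $\oplus$ would be associative. But $(1\oplus1)\oplus2=41$ and $1\oplus(1\oplus2)=57$.

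\subsection{Dropping IR and No Subsidy}\label{sec:relax}

Say that a set of curves \emph{separates prices} if, for all real $z\ne z'$, it contains two curves that agree at $z$ and differ at $z'$. For example, the curves of two ladders separate prices if each curve of one meets each curve of the other at most once.

\begin{theorem}\label{thm:cross}
Suppose each $U_i$ contains a ladder domain $Y_i$ in which $Y_{i,a}$ separates prices for at least two alternatives $a$. With at least three alternatives, every mechanism satisfying (P1)--(P3) is a fixed price dictatorship.
\end{theorem}

The proof is in Appendix~\ref{app:cross}. The two-slopes theorem~\cite[Theorem~4]{mmp} is the case in which every alternative has the two ladders $r-\alpha_iz$ and $r-\beta_iz$. Here the ladders need not be linear or separable, and all but two alternatives may have a single ladder.

The number two cannot be lowered. Let the curves for one alternative $o$ come from any collection of ladders, and let all other curves be quasi-linear. Maximize $\sum_j v_{j,a}$, and charge agent $i$ the price $\sum_{j\ne i}(v_{j,o}-v_{j,a})$ for $a$. Since $o$ is always free, the shape of its curve is irrelevant, and this Groves mechanism satisfies (P1)--(P3).

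\section{Conclusions}

On full domains, every non-dictatorial mechanism with (P1)--(P5) is a VCG mechanism in rescaled money, up to tie-breaking. Such a mechanism exists exactly when, for at least two agents, willingness to pay determines demand. The largest parallel domain is one member of a family of maximal domains, and we have identified the whole family. We have not classified the domains that have unrestricted willingness to pay without being full, where other mechanisms exist, and we have not treated randomized mechanisms.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:demand}}\label{app:demand}

(i) By definition, $p(u)$ is standard and $D(u,p(u))=A$. Conversely, let $t$ be standard with $D(u,t)=A$, and let $w$ be the common utility. Then $w\le v_a$ for all $a$, with equality where $t_a=0$. So $w=\min_a v_a$ and $t=p(u)$.

(ii) Let $t$ be standard and $a\in D(u,t)$, so that $u_a(t_a)\ge\min_b v_b$. For large $k$, form $t^k$ as follows. Replace the infinite entries by $k$. Then subtract $1/k$ from $t_a$ if $t_a>0$, and otherwise add $1/k$ to all other entries. This vector is finite and standard, and $D(u,t^k)=\{a\}$ by (S1) and (S2). Hence $a\in D(u',t^k)$, and letting $k\to\infty$ gives $a\in D(u',t)$. The reverse inclusion is symmetric.

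(iii) The formula for parallel types is~\cite[Lemma~2]{mmp}. Conversely, assume the formula, and let $a\ne b$ with $v_a\ge v_b$. Pricing $a$ and $b$ at zero and the rest at $\infty$ shows that $p_a\ge p_b$. Given $z\in[0,p_b]$, put $t_b=z$ and $t_a=z+p_a-p_b$. If $z>0$, also put $t_c=0$ for some $c$ with $p_c=0$, which differs from $a$ and $b$. Let all other prices be infinite. Then $t$ is standard and the formula puts both $a$ and $b$ in $D(u,t)$. Thus $u_a(z+p_a-p_b)=u_b(z)$. \qed

\subsection{Proof of Lemma~\ref{lem:twins}}\label{app:twins}

Since $U$ has no twins, ladder types with the same willingness to pay are equivalent. Let $M_a=\{F_a(\cdot,z):z\ge0\}$. This is a pointwise ordered set of increasing homeomorphisms of $\R$. For $r'\le r$, exactly one member of $M_a$ maps $r$ to $r'$. Products below denote composition.

\begin{claim}\label{clm:comp}
Let $a\ne b$, $f,k\in M_a$ and $f'\in M_b$. If $f$ and $f'k$ agree at one point, then $f=f'k$.
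\end{claim}

\begin{proof}
Let $f,f',k$ correspond to the payments $z,z',s$. For $w\in\R$, consider the ladder type with value $f^{-1}(w)$ for $a$, value $f'^{-1}(w)$ for $b$, and value $w$ for all other alternatives. As $m\ge3$, its lowest value is $w$. Its willingness to pay is $z$ for $a$, $z'$ for $b$, and zero elsewhere. So these types are all equivalent. At the prices $t_a=s$, $t_b=0$ and $\infty$ elsewhere, the type demands both $a$ and $b$ exactly when $kf^{-1}(w)=f'^{-1}(w)$. This holds for one $w$ by hypothesis, and hence for all $w$.
\end{proof}

Taking $k$ to be the identity shows that all $M_a$ equal one set $M$. Given $f',k\in M$, choose $f\in M$ with $f(0)=f'k(0)$. The claim gives $f'k=f$, so $M$ is closed under composition. If $f\le f'$ in $M$, choose $k,k'\in M$ such that $f'k$ and $k'f'$ agree with $f$ at $0$. Both products lie in $M$, so both equal $f$. Therefore $f'^{-1}f$ and $ff'^{-1}$ lie in $M$, and their inverses lie in $M^{-1}$. It follows that $G=M\cup M^{-1}$ is a group. For any $r,r'$, exactly one element of $G$ maps $r$ to $r'$.

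Distinct elements of $G$ differ everywhere, so the pointwise order on $G$ is total. It is invariant under composition on either side. It is also Archimedean: if $f$ exceeds the identity, the iterates of $0$ under $f$ tend to $\infty$, since a finite limit would be a fixed point. H\"older's theorem~\cite{holder} states that an Archimedean totally ordered group admits a strictly increasing homomorphism $\tau$ into $(\R,+)$.

Define $h(f(0))=\tau(f)$. Then $h:\R\to\R$ is strictly increasing, and $h(f(r))=h(r)+\tau(f)$. The range of $h$ is an uncountable subgroup of $\R$, hence dense, so $h$ is a homeomorphism. Setting $g_a(z)=h(0)-h(F_a(0,z))$ gives a money scale satisfying \eqref{eq:add}. A ladder type then has
\begin{equation}\label{eq:wtp}
g_a(p_a)=h(v_a)-\min_b h(v_b),
\end{equation}
and it demands the maximizers of $h(v_a)-g_a(t_a)$. So it lies in $\Par g$. Every member of $U$ has the willingness to pay of some ladder type and is therefore equivalent to it. Thus $U\subseteq\Par g$. \qed

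\subsection{Proof of Lemma~\ref{lem:scores}}\label{app:scores}

For $a\ne b$, $\alpha\in Y^a$ and $\beta\in Y^b$, write $\alpha\succ\beta$ if some ladder profile $y$ has
\[
x(y)=a,\qquad y^a\ll\alpha,\qquad y^b\gg\beta.
\]
This relation is open, and it is preserved by raising $\alpha$ or lowering $\beta$.

\begin{claim}\label{clm:order}
Let $\alpha,\beta,\gamma$ be columns for distinct alternatives $a,b,c$.
\begin{enumerate}[(a)]
\item If $\alpha\succ\beta$, no profile with $y^a\ge\alpha$ and $y^b\le\beta$ has outcome $b$. In particular, $\beta\not\succ\alpha$.
\item For all large $\lambda$, $\alpha\succ\beta-\lambda$ and $\alpha+\lambda\succ\beta$.
\item If $x(y)=a$, then $y^a+\lambda\succ y^b$ and $y^a\succ y^b-\lambda$ for all $\lambda>0$.
\item If $\beta\not\succ\alpha$, then $\alpha+\lambda\succ\beta$ and $\alpha\succ\beta-\lambda$ for all $\lambda>0$.
\item If $\alpha\succ\beta\succ\gamma$, then $\alpha\succ\gamma$.
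\end{enumerate}
\end{claim}

\begin{proof}
(a) Otherwise there are profiles $\tilde y$ and $y$ with outcomes $a$ and $b$ such that $\tilde y^a\ll y^a$ and $\tilde y^b\gg y^b$. For one agent at a time, substitute the same new type in both profiles. It has her $a$-curve from $y$, her $b$-curve from $\tilde y$, and very low curves elsewhere. At her current prices it demands only $a$ in the first profile and only $b$ in the second. Both outcomes are preserved. In the end the two profiles coincide, a contradiction.

(b) By ontoness and replacement, some profile with outcome $a$ has $a$-column $\alpha-1$ and a $b$-column on the ladders of $\beta$. Another has $b$-column $\beta+1$ and an $a$-column on the ladders of $\alpha$. These witness the two statements.

(c) For one agent at a time, raise her value for $a$ by $\lambda/2$, and raise her value for $b$ by a positive amount so small that she demands only $a$. The final profile witnesses the first statement. For the second, lower her values for all alternatives other than $a$ by $\lambda/2$, and lower her value for $a$ by a sufficiently small positive amount.

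(d) Take a profile with columns $\alpha+\lambda/2$ and $\beta$. By (a) and (b), we can choose the other columns so low that the outcome is $a$ or $b$. Outcome $b$ would give $\beta\succ\alpha$ by (c). So the outcome is $a$, and (c) gives $\alpha+\lambda\succ\beta$. The columns $\alpha$ and $\beta-\lambda/2$ give the second statement in the same way.

(e) By openness, $\alpha-\lambda\succ\beta$ for some $\lambda>0$. Take a profile with columns $\alpha-\lambda$, $\beta$ and $\gamma$, and with $\alpha-\lambda\succ y^{c'}$ for each remaining alternative $c'$. By (a) its outcome is $a$, and (c) gives $\alpha\succ\gamma$.
\end{proof}

Fix a reference column $\rho^b\in Y^b$ for each $b$, and let $\alpha\in Y^a$ with $a\ne b$. The sets $\{\lambda:\alpha\succ\rho^b+\lambda\}$ and $\{\lambda:\rho^b+\lambda\succ\alpha\}$ are open, disjoint by (a), and nonempty by (b). The first is closed downward and the second upward. By (d), exactly one number $\omega_b(\alpha)$ lies in neither. Thus
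\[
\alpha\succ\rho^b+\lambda\iff\lambda<\omega_b(\alpha),\qquad
\rho^b+\lambda\succ\alpha\iff\lambda>\omega_b(\alpha).
\]
The function $\omega_b$ is continuous and nondecreasing on $Y^a$, because $\succ$ is open and monotone. It increases strictly along $\ll$ by (d), and $\omega_b(\alpha+\lambda)\to\pm\infty$ by (b).

Fix distinct alternatives $o$ and $o'$, and define
\[
W_a(\alpha)=\omega_o(\alpha)\quad(a\ne o),\qquad
W_o(\alpha)=W_{o'}\bigl(\rho^{o'}+\omega_{o'}(\alpha)\bigr).
\]
These functions have the stated continuity, monotonicity and limits. By (a), it remains to show that $W_a(\alpha)>W_b(\beta)$ implies $\alpha\succ\beta$ for $a\ne b$. We apply (e) in three cases.
\begin{itemize}
\item If $a,b\ne o$, choose $\lambda$ strictly between the scores. Then $\alpha\succ\rho^o+\lambda\succ\beta$.
\item If $a=o$ and $b\ne o'$, choose $\lambda<\omega_{o'}(\alpha)$ with $W_{o'}(\rho^{o'}+\lambda)>W_b(\beta)$. By the first case, $\alpha\succ\rho^{o'}+\lambda\succ\beta$. The case $b=o$, $a\ne o'$ is symmetric.
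\item If $\{a,b\}=\{o,o'\}$, choose a column $\gamma$ for a third alternative with score strictly between the two. The earlier cases give $\alpha\succ\gamma\succ\beta$. \qed
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:bands}}\label{app:bands}

\emph{Step 1: lines with finite prices.} Fix $y_{-i}$, with prices $t$ and lines $(\ell_a)_a$. Suppose $a\ne b$ have finite prices and $\varphi(t_a)=\psi(t_b)$, where $\varphi\in Y_{i,a}$ and $\psi\in Y_{i,b}$. If agent $i$ reports a curve slightly above $\varphi$ on its ladder, the curve $\psi$, and low curves elsewhere, the outcome is $a$. Lemma~\ref{lem:scores} and continuity give $\ell_a(\varphi)\ge\ell_b(\psi)$. By symmetry, equality holds.

On each ladder, evaluation at a finite price is an increasing homeomorphism onto $\R$. So, if at least two prices are finite, one continuous nondecreasing function $\Psi$ satisfies \eqref{eq:psi} for all finitely priced alternatives.

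\medskip\noindent
\emph{Step 2: overlapping lines.} Let $\ell$ be a nonconstant $a$-line, and put $I=(\inf\ell,\sup\ell)$. Let $\ell'$ be a $b$-line, $b\ne a$, with $\ell'(\psi)=w\in I$. Such a line exists because $W_b$ is onto. Complete these lines to a profile in which agent $i$ reports $\psi$ and all remaining columns have score below $w$. Depending on her $a$-curve, she can obtain either $a$ or $b$. Both prices are therefore finite, and Step~1 expresses $\ell$ and $\ell'$ through the same $\Psi$.

Say that a line is \emph{flat at $w'$} if it equals $w'$ on a nondegenerate interval of values on some ladder. Both lines have the range of $\Psi$, which is an interval. If either is flat at $w'$, then so is $\Psi$, and both lines are flat at $w'$ on each of their ladders. Applying the same argument to $\ell'$ extends these conclusions to every $a$-line that takes a value in $I$.

\medskip\noindent
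\emph{Step 3: no flat pieces.} Suppose the nonconstant line $\ell$ is flat at $w'$. Let $\ell^\lambda$ be the line obtained by raising the other agents' values by $\lambda$. For all small $\lambda>0$, continuity shows that $\ell^\lambda$ takes a value in $I$. By Step~2, on one fixed ladder it equals $w'$ on a nonempty open interval $J_\lambda$ of values.

These intervals are pairwise disjoint. Indeed, if $\lambda<\lambda'$ and $r<r'$ lie in $J_\lambda\cap J_{\lambda'}$, then the column given by $(r,\lambda)$ is $\ll$ the column given by $(r',\lambda')$, yet both have score $w'$. There cannot be uncountably many disjoint nonempty open intervals in $\R$, so $\ell$ is nowhere flat. Hence $\Psi$ in Step~2 is strictly increasing, and its range is the open interval $I$. This proves (i).

If all $m$ lines have the same band, agent $i$ can make any alternative the unique maximizer of the scores. All her prices are then finite, and Step~1 gives \eqref{eq:psi}. The function $\Psi$ is strictly increasing by Step~3. This proves (ii). \qed

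\subsection{Proof of Theorem~\ref{thm:char}}\label{app:char}

We first prove a lemma for passing from ladder profiles to all of $\calU$. It holds in both settings of Section~\ref{sec:roberts}.

\begin{lemma}\label{lem:extend}
Let $z$ be a finite price vector.
\begin{enumerate}[(i)]
\item If $t_d(y_{-d})=z$ for all ladder profiles $y_{-d}$, then $x(u)\in D(u_d,z)$ for all $u\in\calU$.
\item Fix $u_{-i}$, and suppose $x(y_i,u_{-i})\in D(y_i,z)$ for all $y_i\in Y_i$. Then every ladder type that demands all of $A$ at $z$ also does so at $t_i(u_{-i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace all agents other than $d$ by ladder types while preserving the outcome, and apply \eqref{eq:tax}. For (ii), raise the type's value for $a$ by $\varepsilon>0$. It now demands only $a$ at $z$, so the outcome is $a$, and it demands $a$ at $t_i(u_{-i})$. Let $\varepsilon\to0$.
\end{proof}

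Now let $Y_i$ be the ladder domain, with one ladder per alternative, that witnesses the fullness of $U_i$. All prices are standard by Lemma~\ref{lem:standard}.

\medskip\noindent
\emph{Step 1: all agents are regular.} Let two nonconstant $a$-lines of $i$ take the same value $w$ at a curve $\varphi$. They have the same band. For each $b\ne a$, choose a line $\ell_b$ and a curve $\varphi_b$ with $\ell_b(\varphi_b)=w$. These lines also have that band. Combining them with the two $a$-lines gives profiles $y_{-i}$ and $\tilde y_{-i}$.

By Lemma~\ref{lem:bands}(ii), the type formed by $\varphi$ and the $\varphi_b$ demands all of $A$ at both price vectors. The vectors are equal by Lemma~\ref{lem:demand}(i). In \eqref{eq:psi}, the function $\Psi$ is determined by $\ell_b$ and $t_b$ for any one $b\ne a$. So it is the same for both profiles, and the two $a$-lines coincide.

Let $K$ be the set given by Lemma~\ref{lem:active}.

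\medskip\noindent
\emph{Step 2: if $K=\{d\}$, then $d$ is a fixed price dictator.} The scores depend only on $y_d$. Choose $y_d$ to make them all equal, and let $z=p(y_d)$. By Lemmas~\ref{lem:bands}(ii) and~\ref{lem:demand}(i), $t_d(y_{-d})=z$ for every ladder profile $y_{-d}$. Lemma~\ref{lem:extend}(i) gives $x(u)\in D(u_d,z)$ on $\calU$. Lemmas~\ref{lem:extend}(ii) and~\ref{lem:demand}(i) then give $t_d(u_{-d})=z$ for all $u_{-d}$.

From now on, assume $|K|\ge2$.

\medskip\noindent
\emph{Step 3: agents in $K$ have no twins.} Take distinct $i,j\in K$. Fix ladder types for all other agents and suppress them from the notation. By Lemma~\ref{lem:bands}(ii), for all ladder types,
\begin{equation}\label{eq:dual}
D(y_i,t_i(y_j))=\argmax_aW_a(y^a)=D(y_j,t_j(y_i)).
\end{equation}
Given $y_i$, some $y_j$ makes all scores equal, because the lines of $j$ are onto. Then $t_i(y_j)=p(y_i)$. So $t_i(y_j)$ runs through all finite standard vectors as $y_j$ varies. The same holds for $t_j(y_i)$.

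Let $u_i\in U_i$ be arbitrary. For each $a$, this type demands only $a$ when $a$ is free and the other prices are large and finite. Agent $j$ can induce those prices, so she can obtain every alternative against $u_i$. Thus $t_j(u_i)$ is finite, and it equals $t_j(y_i)$ for some ladder type $y_i$. By \eqref{eq:tax} and \eqref{eq:dual}, for every $y_j$,
\[
x(u_i,y_j)\in D(u_i,t_i(y_j))\cap D(y_i,t_i(y_j)).
\]
Lemma~\ref{lem:demand}(ii) shows that $u_i$ is equivalent to $y_i$.

It remains to compare ladder types $y_i,y_i'$ with the same willingness to pay $p$. Choose $y_j$ with $t_i(y_j)=p$. By \eqref{eq:dual}, $y_j$ demands all of $A$ at both $t_j(y_i)$ and $t_j(y_i')$. These vectors are therefore equal. Applying \eqref{eq:dual} to every ladder type of $j$ shows that $y_i$ and $y_i'$ have the same demand at all finite standard prices. So they are equivalent.

For each $i\in K$, Lemma~\ref{lem:twins} now supplies $h_i$ and $g_i$ satisfying \eqref{eq:add}, with $U_i\subseteq\Par{g_i}$. This proves part (i) of the theorem.

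\medskip\noindent
\emph{Step 4: the scores are affine.} Give a curve of value $r$ of agent $i\in K$ the coordinate $h_i(r)$, and view each $W_a$ as a function on $\R^K$. Suppose $W_a(\alpha)=W_b(\beta)$ with $a\ne b$, and complete these columns to a profile. By \eqref{eq:psi} and \eqref{eq:add}, the equality is equivalent to
\[
\alpha_i-g_{i,a}(t_{i,a})=\beta_i-g_{i,b}(t_{i,b}).
\]
It is thus preserved when the same number is added to $\alpha_i$ and $\beta_i$. Doing this for each agent gives
\begin{equation}\label{eq:inv}
W_a(\alpha)=W_b(\beta)\ \Longrightarrow\ W_a(\alpha+\delta)=W_b(\beta+\delta)\quad\text{for all }\delta\in\R^K.
\end{equation}
Passing through a column of another alternative with the same score shows that \eqref{eq:inv} also holds for $a=b$.

Fix $o\in A$. Compose all scores with one increasing homeomorphism so that $L=W_o$ satisfies $L(\lambda\mathbf1)=\lambda$. Since $W_a(\alpha)=L(W_a(\alpha)\mathbf1)$, we get
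\[
W_a(\alpha+\delta)=L\bigl(W_a(\alpha)\mathbf1+\delta\bigr).
\]
The case $a=o$, $\delta=\lambda\mathbf1$ gives $L(\alpha+\lambda\mathbf1)=L(\alpha)+\lambda$. Consequently $W_a(\alpha+\delta)=W_a(\alpha)+L(\delta)$ for all $a$. So $L$ is additive and continuous, and $W_a(\alpha)=C_a+\sum_{i\in K}k_i\alpha_i$ with $C_a=W_a(0)$. Each $k_i$ is positive, because the lines of $i$ are nondecreasing and nonconstant.

Multiply $h_i$ and $g_i$ by $k_i$, which changes neither \eqref{eq:add} nor $\Par{g_i}$. By \eqref{eq:wtp}, $W_a(y^a)-S_a(y)$ does not depend on $a$. So part (ii) holds on ladder profiles.

\medskip\noindent
\emph{Step 5: all profiles, and payments.} Let $x(u)=b$ and $\varepsilon>0$. Replace the agents one at a time. For $i\in K$, take a ladder type equivalent to $u_i$ and raise its coordinate for $b$ by $\varepsilon$. For $i\notin K$, take any ladder type that demands only $b$. The outcome remains $b$, so Step~4 gives $S_b(u)+|K|\varepsilon\ge S_a(u)$ for all $a$. Letting $\varepsilon\to0$ proves part (ii).

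Fix $i\in K$ and $u_{-i}$, and let $z$ be the finite standard vector on the right of \eqref{eq:clarke}. By parts (i) and (ii), $x(y_i,u_{-i})\in D(y_i,z)$ for every $y_i$. Apply Lemma~\ref{lem:extend}(ii) to a ladder type with willingness to pay $z$. Lemma~\ref{lem:demand}(i) then gives $t_i(u_{-i})=z$. Finally, if $i\notin K$ and $S$ has a unique maximizer, no report of $i$ changes the outcome. She has exactly one finite price, which must be zero. \qed

\subsection{Proof of Theorem~\ref{thm:cross}}\label{app:cross}

Lemmas~\ref{lem:scores} and~\ref{lem:bands} apply to the domains $Y_i$. Call $b$ \emph{separating for $i$} if $Y_{i,b}$ separates prices.

\begin{claim}\label{clm:same}
Suppose all lines determined by $y_{-i}$ and $\tilde y_{-i}$ have the same band, and the two profiles give the same line for every alternative except possibly $a$. Then they give the same function $\Psi$ in \eqref{eq:psi}.
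\end{claim}

\begin{proof}
Choose $b\ne a$ that is separating for $i$. By \eqref{eq:psi}, two curves in $Y_{i,b}$ agree at $t_b$ exactly when the common $b$-line gives them the same score. The same holds for $\tilde t_b$. Hence $t_b=\tilde t_b$, and this price and the $b$-line determine $\Psi$.
\end{proof}

\noindent
\emph{Step 1: all agents are regular.} Let two nonconstant $a$-lines agree at $\varphi$. They have the same band. Complete both with the same lines of that band for the other alternatives. Claim~\ref{clm:same} gives $\varphi(t_a)=\varphi(\tilde t_a)$. So $t_a=\tilde t_a$, and the lines coincide. Let $K$ be the set given by Lemma~\ref{lem:active}.

\medskip\noindent
\emph{Step 2: $|K|=1$.} Suppose $i,j\in K$ are distinct, and let $a$ be separating for $i$. Fix the other agents' curves and write the score as $W_a(\varphi,\psi)$. Since $j\in K$, there are $\psi,\psi'$ for which the lines $W_a(\cdot,\psi)$ and $W_a(\cdot,\psi')$ differ. Complete both with the same lines for the other alternatives. By Claim~\ref{clm:same}, the resulting prices $z,z'$ of $a$ for agent $i$ differ. Choose curves $\varphi,\varphi'$ that agree at $z$ but not at $z'$. Then
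\[
W_a(\varphi,\psi)=W_a(\varphi',\psi),\qquad W_a(\varphi,\psi')\ne W_a(\varphi',\psi'),
\]
which contradicts the regularity of $j$.

\medskip\noindent
\emph{Step 3: the prices are fixed.} Let $K=\{d\}$. All ladder profiles $y_{-d}$ give the same lines. By Claim~\ref{clm:same} and \eqref{eq:psi}, they give the same finite price vector $z$. Lemma~\ref{lem:extend}(i) shows that $x(u)\in D(u_d,z)$ for all $u\in\calU$.

Fix any $u_{-d}$, put $z'=t_d(u_{-d})$, and let $b$ be separating for $d$. Take any two curves in $Y_{d,b}$ that agree at $z_b$. Complete both, with the same curves for the other alternatives, to types that demand all of $A$ at $z$. By Lemma~\ref{lem:extend}(ii), both types demand all of $A$ at $z'$. So $z'$ is finite and the two curves agree at $z'_b$. Separation forces $z'_b=z_b$. A type that demands all of $A$ at both vectors then has the same utility at both, so $z'=z$ by (S1). The mechanism is a fixed price dictatorship. \qed

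\end{document}
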